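# A short proof of the octonionic boundary Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Wang's boundary Schwarz lemma for octonionic slice regular functions, including the derivative formula and all extremal functions. Both estimates and the equality case come from integrating the inequality |f|² ≤ 1 over one circle. No Schwarz–Pick lemma, Julia lemma, automorphism of a ball or quaternionic function theory is used. In a separate section we strengthen the first estimate and extend Wang's sharp quaternionic estimate to the octonions.

## 1. The theorem and what is new

Let $\mathbb B$ be the open unit ball of the octonions $\mathbb O$, with Euclidean inner product $\langle\cdot,\cdot\rangle$. Put $\mathbb S=\{I:I^2=-1\}$, and $\mathbb S_\xi=x+y\mathbb S$ for $\xi=x+yI$. Write $[u,v]=uv-vu$ and $[u,v,w]=(uv)w-u(vw)$. As usual, $*$ is the regular product, and the slice regular function $R_\xi f$ is defined by $f(w)-f(\xi)=(w-\xi)*R_\xi f(w)$.

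**Theorem 1** (Wang [W, Theorem 1.1]). *Let $\xi\in\partial\mathbb B$, and let $f$ be slice regular on $\mathbb B\cup\mathbb S_\xi$, with $f(\mathbb B)\subseteq\mathbb B$ and $p:=f(\xi)\in\partial\mathbb B$. Put*
$$\delta=\frac{\partial|f|}{\partial\xi}(\xi),\qquad C=R_{\bar\xi}R_\xi f(\xi).$$

*(i) We have*
$$\delta=\bar\xi\Big(p\overline{f'(\xi)}+[\bar\xi,p\bar C]+2[\xi,p,C]\Big)\ \ge\ \frac{(1-\langle f(0),p\rangle)^2}{1-|f(0)|^2}.$$

*(ii) If also $f(0)=0$ and $p=\xi$, then*
$$\delta=f'(\xi)-[\xi,C]\ \ge\ \frac{2}{1+\operatorname{Re}f'(0)}.$$
*Equality holds in this inequality if and only if, for some $a\in[-1,1)$, $f$ equals*
$$\varphi_a(w)=w(1-wa\bar\xi)^{-*}*(w\bar\xi-a).$$

### Previous work

For the complex disc, estimates of this kind go back to Julia, Unkelbach, Herzig and Osserman [O]. The version with $\operatorname{Re}f'(0)$ is in Frolova, Levenshtein, Shoikhet and Vasil'ev [FLSV]. Ren and Wang [RW1] found its extremal functions from the equality case of Julia's lemma. Kalaj [K] proves Osserman-type bounds for holomorphic discs in the ball of $\mathbb C^m$, using ball automorphisms, the Schwarz–Pick lemma and Julia's lemma.

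The only proof of Theorem 1 that I know is Wang's. It obtains the estimate in (i) from the Schwarz–Pick lemma for the ball of $\mathbb C^4$. It reduces (ii) to a sharp quaternionic boundary Schwarz lemma [W, Theorem 6.6]. That result uses regular Möbius transformations, regular quotients, and the quaternionic Julia lemma of [RW2] with its equality case. The Julia lemma in turn rests on the Schwarz–Pick lemma of Bisi and Stoppato [BS].

### What is new

Section 3 replaces this whole chain by one elementary inequality, Lemma 3. Its only input from function theory is the mean value property for boundary values of bounded holomorphic functions. Even the classical Schwarz and Julia lemmas are not needed.

The proof also gives a remainder term in (ii), which makes the equality case immediate. With $b=\operatorname{Re}f'(0)$,
$$\delta\ \ge\ \frac2{1+b}+\frac1{(1+b)^2}\int_{\mathbb T}\left|\frac{1+bz}{1-z}\right|^2|f(z\xi)-\varphi_{-b}(z\xi)|^2\,dm(z).\tag{1}$$
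Here $\mathbb T$ is the unit circle of a slice containing $\xi$, and $m$ is normalized arc length.

Section 4, which is not needed for Theorem 1, proves the following further estimates.

**Theorem 2.** *Under the hypotheses of Theorem 1(i), put $a_0=f(0)$, $a_1=f'(0)$, $q=(p-a_0)^{-1}$ and*
$$P=\frac{1-|a_0|^2}{|p-a_0|^2},\qquad \sigma=\operatorname{Re}\Big(\big(((\xi p)q)a_1\big)q\Big).$$
*Then $P+\sigma>0$, and*
$$\delta\ge\frac{|p-a_0|^2}{1-|a_0|^2},\qquad \delta\ge\frac2{P+\sigma}.$$

Since $|p-a_0|\ge1-\langle a_0,p\rangle$, the first bound improves Theorem 1(i), strictly unless $a_0\in\mathbb Rp$. Over the quaternions it follows from [RW2, Theorem 1], and the second bound is the sharp estimate of [W, Theorem 6.6(i)]. Wang notes in his introduction that non-associativity obstructs the quaternionic method. To my knowledge both bounds are new over $\mathbb O$.

## 2. Conventions

We use the following standard facts about $\mathbb O$ (see [H, Chapter 6]). The norm is multiplicative, and
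$$\langle uv,w\rangle=\langle v,\bar uw\rangle=\langle u,w\bar v\rangle.\tag{2}$$
Any two elements generate an associative unital subalgebra. The associator is alternating. It vanishes if an argument is real, so it changes sign when one argument is conjugated.

For $I\in\mathbb S$, left multiplication by $\mathbb C_I=\mathbb R+\mathbb RI$ therefore makes $\mathbb O$ a four-dimensional complex Hilbert space. A function is *slice regular* if its restriction to each $\mathbb C_I$ is holomorphic with values in this space. Its slice derivative $f'$ is its derivative in the real direction. On $\mathbb B$ such a function is a power series $\sum w^na_n$, so it is determined by its restriction to one slice. The product $*$ is the Cauchy product of these series.

Regularity on $\mathbb B\cup\mathbb S_\xi$ means regularity on a symmetric neighbourhood of that set. Applying the definition of $R$ twice gives
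$$f(w)=p+(w-\xi)A+(w^2-2w\operatorname{Re}\xi+1)\,h(w),\tag{3}$$
where $A=R_\xi f(\bar\xi)$ and $h=R_{\bar\xi}R_\xi f$. We only use that $h$ is continuous and $h(\xi)=C$.

Fix $I$ with $\xi\in\mathbb C_I$, and let $\mathbb D$ and $\mathbb T$ be the unit disc and circle of $\mathbb C_I$. A bounded holomorphic map $H:\mathbb D\to\mathbb O$ has radial limits almost everywhere, and
$$\int_{\mathbb T}H\,dm=H(0).\tag{4}$$
We write $\|H\|^2=\int_{\mathbb T}|H|^2\,dm$. By (4), $|H(0)|\le\|H\|$.

## 3. Proof of Theorem 1

### 3.1. The formulas for δ

As in [RW2, W], these formulas say that the gradient of $|f|$ is normal to the sphere. We compute it by taking three adjoints.

At $w=\xi+v$, the quadratic factor in (3) equals $\xi v-v\bar\xi+v^2$. So $f$ is differentiable at $\xi$, with $df(v)=vA+(\xi v-v\bar\xi)C$. Taking $v=1$ gives $f'(\xi)=A+(\xi-\bar\xi)C$. Eliminating $A$, we get
$$df(v)=vf'(\xi)+[\xi,v]C+2[v,\xi,C].$$
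Apply (2) to each term:
$$d|f|(v)=\langle df(v),p\rangle=\big\langle v,\ p\overline{f'(\xi)}+[\bar\xi,p\bar C]+2[p,\bar C,\bar\xi]\big\rangle.$$
The restriction of $|f|$ to $\partial\mathbb B$ has a local maximum at $\xi$, so the gradient displayed here equals $\delta\xi$. Since $[p,\bar C,\bar\xi]=[\xi,p,C]$, this is the formula in (i).

If $p=\xi$, the formula reads $\delta=\overline{f'(\xi)}+\bar\xi\bar C-\bar C\bar\xi$. Its conjugate is the formula in (ii).

### 3.2. One inequality

**Lemma 3.** *Let $F:\mathbb D\to\mathbb O$ be bounded and holomorphic, with $|F|\le1$ almost everywhere on $\mathbb T$. Suppose that $F$ extends holomorphically across $1$ and that $p=F(1)$ is a unit vector. Put*
$$d=\frac{d}{dr}\Big|_{r=1}|F(r)|,\qquad s=\langle F(0),p\rangle,\qquad G(z)=(1-z)^{-1}(p-F(z)).$$
*Then for every real $c$,*
$$\|(1-cz)G\|^2\le(1-c)^2d+2c(1-s).$$

*Proof.* Write $G=F'(1)+(1-z)K$. Both $G$ and $K$ are bounded and holomorphic. We have $\langle F'(1),p\rangle=d$. Also $\langle IF'(1),p\rangle=0$, because $|F(e^{I\theta})|$ has a local maximum at $\theta=0$.

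On $\mathbb T$ we have $2\operatorname{Re}(1-z)=|1-z|^2$ and $(1-z)^2=-z|1-z|^2$. Since $F=p-(1-z)G$, it follows that
$$\begin{aligned}1-|F|^2&=2\big\langle(1-z)F'(1)+(1-z)^2K,\ p\big\rangle-|1-z|^2|G|^2\\&=|1-z|^2\big(d-2\langle zK,p\rangle-|G|^2\big).\end{aligned}$$
Thus $|G|^2\le d-2\langle zK,p\rangle$ almost everywhere. Multiply by $|1-cz|^2=1+c^2-cz-c\bar z$ and integrate. By (4), $zK$ and $z^2K$ have mean zero, so
$$\|(1-cz)G\|^2\le(1+c^2)d+2c\langle K(0),p\rangle.$$
Finally $K(0)=p-F(0)-F'(1)$, so $\langle K(0),p\rangle=1-s-d$. ∎

The quantity $\|G\|^2$ is the local Dirichlet integral of Richter and Sundberg [RS]. The idea of treating angular derivatives by Hilbert space methods is Sarason's [S].

### 3.3. The estimate in (i)

Apply Lemma 3 to $F(z)=f(z\xi)$, for which $d=\delta$ and $s=\langle f(0),p\rangle<1$. The left side is at least
$$|G(0)|^2=|p-f(0)|^2=2(1-s)-(1-|f(0)|^2).$$
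With $t=1-c$, we obtain
$$\delta t^2-2(1-s)t+1-|f(0)|^2\ge0\qquad(t\in\mathbb R).$$
The choice $t=(1-|f(0)|^2)/(1-s)$ gives $\delta\ge(1-s)^2/(1-|f(0)|^2)$.

### 3.4. The estimate in (ii) and its equality case

Let $b=\operatorname{Re}f'(0)$. As in the classical Schwarz lemma, divide by $z$ and take $F(z)=z^{-1}f(z\xi)$. This does not change the modulus on $\mathbb T$. Now
$$F(1)=\xi,\qquad F(0)=\xi f'(0),\qquad d=\delta-1,\qquad s=b,$$
and $|b|\le\|F\|\le1$.

Put $E=(1+bz)G-(1-b)\xi$. Expand $\|E\|^2$ using (4) and $\langle G(0),\xi\rangle=1-b$, then apply Lemma 3 with $c=-b$:
$$\begin{aligned}\|E\|^2&=\|(1+bz)G\|^2-(1-b)^2\\&\le(1+b)^2(\delta-1)-2b(1-b)-(1-b)^2\\&=(1+b)\big((1+b)\delta-2\big).\end{aligned}\tag{5}$$
If $b=-1$, then (5) forces $E\equiv0$, whereas $E(1)=-2\xi$. Hence $-1<b\le1$, and (5) gives $\delta\ge2/(1+b)$.

For series with coefficients in $\mathbb C_I$, the product $*$ restricts on $\mathbb C_I$ to the ordinary product. Therefore
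$$\varphi_a(z\xi)=z\,\frac{z-a}{1-az}\,\xi.$$
Combining this with $f(z\xi)=z\big(\xi-(1-z)G(z)\big)$ gives
$$\varphi_{-b}(z\xi)-f(z\xi)=\frac{z(1-z)}{1+bz}\,E(z).$$
So (5) is exactly (1). If $\delta=2/(1+b)$, then $E\equiv0$. Thus $f=\varphi_{-b}$ on one slice, and hence on $\mathbb B$, with $-b\in[-1,1)$.

Conversely, if $f=\varphi_a$ with $a\in[-1,1)$, then $f'(0)=-a$ and
$$\delta=\frac{d}{dr}\Big|_{r=1}\frac{r(r-a)}{1-ar}=\frac2{1-a}.$$
This completes the proof of Theorem 1. ∎

**Remark.** Every $\varphi_a$ does satisfy the hypotheses. It fixes $0$ and $\xi$, and its Taylor series has radius of convergence greater than $1$ (note that $\varphi_{-1}(w)=w$). To see that it maps $\mathbb B$ into itself, write a power series as $f(x+yJ)=\alpha+J\beta$, with $\alpha,\beta$ independent of $J\in\mathbb S$. By (2),
$$|\alpha+J\beta|^2=|\alpha|^2+|\beta|^2+2\langle J,\alpha\bar\beta\rangle.\tag{6}$$
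For $\varphi_a$ we have $\alpha,\beta\in\mathbb C_I$, so (6) is largest at $J=I$ or $J=-I$. On that slice $\varphi_a$ is a Blaschke product.

## 4. Proof of Theorem 2

The estimates of Section 3 used $|f|\le1$ on one slice only. We now use all slices. The next lemma is the octonionic form of Schur's Toeplitz inequality. The quaternionic form is due to Alpay, Bolotnikov, Colombo and Sabadini [ABCS].

**Lemma 4.** *Let $f(w)=\sum w^na_n$ satisfy $|f|\le1$ on $\mathbb B$. For an absolutely summable sequence $(x_k)_{k\ge0}$ in $\mathbb O$, put $y_k=\sum_{n\ge0}x_{k+n}a_n$. Then*
$$\sum_{k\ge0}|y_k|^2\le\sum_{k\ge0}|x_k|^2.$$

*Proof.* Cauchy's estimate gives $|a_n|\le1$. By replacing $f(w)$ with $f(\rho w)$ and letting $\rho\uparrow1$ at the end, we may assume that $\sum|a_n|<\infty$.

Work in $\mathbb O\otimes_{\mathbb R}\mathbb C$, with central imaginary unit $i$ and norm $|u+iv|^2=|u|^2+|v|^2$. Put
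$$X(\theta)=\sum x_ke^{-ik\theta}=u+iv,\qquad \Phi(\theta)=\sum a_ne^{in\theta}=\alpha+i\beta.$$
Then $y_k$ is the coefficient of $e^{-ik\theta}$ in $X\Phi$. By Parseval's identity, it suffices to show that $|X\Phi|\le|X|$ pointwise. We have
$$|X\Phi|^2=|X|^2(|\alpha|^2+|\beta|^2)+2\big(\langle u\beta,v\alpha\rangle-\langle u\alpha,v\beta\rangle\big).$$
The last bracket is unchanged if $\alpha$ is replaced by its component $\alpha'$ orthogonal to $\beta$. So the bracket is at most
$$2|u||v||\alpha'||\beta|\le|X|^2|\alpha'\bar\beta|=|X|^2|\operatorname{Im}(\alpha\bar\beta)|.$$
Choose $J\in\mathbb S$ with $\langle J,\alpha\bar\beta\rangle=|\operatorname{Im}(\alpha\bar\beta)|$. By (6),
$$|X\Phi|^2\le|X|^2|\alpha+J\beta|^2=|X|^2|f(e^{J\theta})|^2\le|X|^2.\qquad∎$$

*Proof of Theorem 2.* Let $w=r\xi$ with $0<r<1$, and let $\lambda,\mu\in\mathbb O$. Apply Lemma 4 to
$$x=(1-\lambda,\ w-\mu,\ w^2,\ w^3,\dots).$$
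Since $w^{k+n}a_n=w^k(w^na_n)$, we get
$$y=\big(f(w)-\lambda a_0-\mu a_1,\ wf(w)-\mu a_0,\ w^2f(w),\ w^3f(w),\dots\big).$$
As $r\uparrow1$,
$$\sum_{k\ge2}(|x_k|^2-|y_k|^2)=r^4\,\frac{1-|f(r\xi)|^2}{1-r^2}\longrightarrow\delta.$$
Hence
$$\delta\ge|p-\lambda a_0-\mu a_1|^2-|1-\lambda|^2+|\xi p-\mu a_0|^2-|\xi-\mu|^2.\tag{7}$$
We make two choices of $\lambda,\mu$, each depending on a real parameter $t$. Both use the identities $(uq)(p-a_0)=u$ and
$$2\operatorname{Re}(pq)-1=\frac{2\langle p,p-a_0\rangle-|p-a_0|^2}{|p-a_0|^2}=P.$$

First take $\mu=0$ and $\lambda=tpq$. Then $p-\lambda a_0=(1-\lambda+t)p$, so (7) becomes
$$\delta\ge2t(1-\operatorname{Re}\lambda)+t^2=2t-Pt^2.$$
The choice $t=1/P$ gives the first bound.

Next take $\mu=t(\xi p)q$ and $\lambda=(tp+\mu a_1)q$. Then
$$p-\lambda a_0-\mu a_1=(1-\lambda+t)p,\qquad \xi p-\mu a_0=(\xi-\mu+t\xi)p.$$
Also $\operatorname{Re}\lambda=t\operatorname{Re}(pq)+t\sigma$, and (2) gives $\langle\mu,\xi\rangle=t\langle\xi p,\xi\bar q\rangle=t\operatorname{Re}(pq)$. So (7) becomes
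$$\delta\ge2t\big(2-\operatorname{Re}\lambda-\langle\mu,\xi\rangle\big)+2t^2=4t-2(P+\sigma)t^2.$$
Since this holds for all $t$, we must have $P+\sigma>0$. The choice $t=1/(P+\sigma)$ gives the second bound. ∎

Both bounds are attained. The first is an equality for $(1+bw)^{-1}(w+b)$ at $\xi=1$, with $-1<b<1$. The second is an equality for every $\varphi_a$. We do not classify all equality cases of Theorem 2.
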